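\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\ad}{{\rm ad}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\h}{\hat{\mathcal H}}

\title[The cover of the Highwater algebra]{A note on the universal property of the characteristic $5$ cover of the Highwater algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In~\cite{FM}, Franchi and Mainardis state that, in characteristic $5$, every primitive $2$-generated symmetric axial algebra of Monster type $(2,\frac12)$ with $\lm_1=\lm_2=1$ is a quotient of their algebra $\h$. We show that this statement is false, by exhibiting a counterexample of dimension $23$. We then give a short, self-contained proof of a corrected statement, in which the hypothesis $\lm_2=1$ is dropped and a necessary and sufficient condition is added. The condition is automatic in axial dimension at most $11$, and this bound is sharp.
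\end{abstract}
\maketitle

\section{Introduction}

Axial algebras of Monster type, due to Hall, Rehren and Shpectorov~\cite{HRS}, are commutative algebras generated by idempotents that behave like the axes of the Griess algebra. The $2$-generated ones were investigated by Rehren~\cite{R}, and Yabe~\cite{Yabe} classified those that are primitive and symmetric, apart from one case in characteristic $5$. To treat that case, Franchi and Mainardis~\cite{FM} constructed a cover $\h$ of the Highwater algebra of~\cite{HW,Yabe}. Their main theorem~\cite[Theorem~1]{FM} asserts, in the notation recalled below, that every such algebra of type $(2,\frac12)$ with $\lm_1=\lm_2=1$ is isomorphic to a quotient of $\h$. The resulting classification is the starting point of~\cite{FMM} and~\cite{MM}.

That theorem cannot be proved at its stated strength, because it is false. Near the end of its proof, the formulas for $s_{0,3h}(s_{1,3k}+s_{2,3k})$ and $s_{1,3h}(s_{0,3k}+s_{2,3k})$ are subtracted, and the term $s_{0,3h}s_{1,3k}-s_{1,3h}s_{0,3k}$ is lost. We show that this term can be non-zero, and we prove by a simpler argument that it is the only obstruction.

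Throughout, $\F$ is a field of characteristic $5$, so that $\frac12=-2$, $\frac13=2$ and $\frac14=-1$. Let $a$ be a non-zero idempotent of a commutative $\F$-algebra $V$, and let $V_\nu$ be the $\nu$-eigenspace of $\ad_a$. Then $a$ is a \emph{primitive axis of Monster type $(2,\frac12)$} if
\begin{enumerate}
\item[(A1)] $V=V^+\oplus V_{1/2}$, where $V^+:=\F a\oplus V_0\oplus V_2$;
\item[(A2)] the \emph{Miyamoto involution} $\tau_a$, which fixes $V^+$ pointwise and negates $V_{1/2}$, is an automorphism of $V$;
\item[(A3)] $V_0V_0\subseteq V_0$, $\ V_0V_2\subseteq V_2$, and $V_2V_2\subseteq \F a\oplus V_0$.
\end{enumerate}
Conditions (A2) and (A3) together are the usual Monster fusion law. We write $\lm_a(x)a$ for the component of $x\in V$ in $\F a$.

Suppose that $V$ is generated by two such axes $a_0,a_1$ and is \emph{symmetric}, that is, some automorphism $f$ interchanges them. Put $\tau_0:=\tau_{a_0}$, $\tau_1:=\tau_{a_1}$, $\theta:=\tau_0f$ and $a_i:=a_0^{\theta^i}$ for $i\in\Z$. Then $\tau_0$, $f$ and $\theta$ send $a_i$ to $a_{-i}$, $a_{1-i}$ and $a_{i+1}$, respectively. The \emph{axial dimension} $D$ is the dimension of the span of the $a_i$. For integers $r,n,i,j$, set $\lm_n:=\lm_{a_0}(a_n)$ and
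\[
s_{r,n}:=a_ra_{r+n}-\tfrac12(a_r+a_{r+n}),\qquad
d_{i,j}:=s_{0,i}s_{1,j}-s_{1,i}s_{0,j}.
\]
Call a homomorphism between two such algebras \emph{marked} if it sends the generating axes to the generating axes, in order. A marked homomorphism is surjective and respects the eigenspace decompositions for $a_0$ and $a_1$. It therefore preserves $\lm_{a_0}$ and commutes with $\tau_0\tau_1=\theta^2$, so it preserves the elements $a_i$, $s_{r,n}$ and $d_{i,j}$. We prove the following results.

\begin{theorem}\label{main}
Let $V$ be a primitive $2$-generated symmetric axial algebra of Monster type $(2,\frac12)$ over $\F$ with $\lm_1=1$. There is a marked homomorphism from $\h$ onto $V$ if and only if $d_{3h,3k}=0$ for all $h,k\in\Z$.
\end{theorem}

\begin{cor}\label{cases}
An algebra $V$ as in Theorem~\ref{main} is isomorphic to a quotient of $\h$ in each of the following cases:
\begin{enumerate}
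\item $\ad_{a_0}$ and $\ad_{a_1}$ have no common non-zero $\frac12$-eigenvector;
\item $a_n=a_0$ for some $n$ not divisible by $3$;
\item $D\leq 11$.
\end{enumerate}
\end{cor}

\begin{theorem}\label{counter}
For every $\mu\in\F$ there is a primitive $2$-generated symmetric axial algebra $E_\mu$ of Monster type $(2,\frac12)$ and dimension $23$, in which $D=12$, $\lm_n=1$ for all $n$, and $d_{3,6}\neq0$. If $\mu\neq0$, then $E_\mu$ is not isomorphic to any quotient of $\h$.
\end{theorem}

The algebra $E_1$ also contradicts~\cite[Corollary~2]{FM} and the classification as quoted in~\cite[Theorem~1.1]{FMM}, since the algebras listed there are quotients of $\h$ or have dimension at most $8$. The construction of $\h$ is not affected.

No result from the literature is assumed in the proofs. Section~\ref{H} is a condensed form of the verifications in~\cite{FM,FMM}: the vectors $c_n,u_n,v_n$ come from~\cite{HW,FM}, and $m_n,z_n$ from~\cite{FMM}. The idea of obtaining $\lm_{n+1}=1$ from the symmetries of a product is also taken from~\cite{FM}. The simplification has two sources. First, we apply Miyamoto's second involution $\sg$ (see~\cite{Miy}) and work with the translation invariant vectors $m_n$. The induction then rests on a single identity, with no cases modulo $3$ and no formulas from~\cite{FMS1}. Second, we do not compute the remaining products in $V$, but read off their deviation from those of $\h$ from a $3\times3$ matrix. The algebras $E_\mu$ are built in the manner of the central extensions of~\cite{KMP}, except that the added vector is a $\frac12$-eigenvector for all the axes $a_i$.

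\section{The algebra $\h$}\label{H}

Let $\h$ be the $\F$-vector space generated by symbols $a_i$ and $s_{r,n}$, for $i,r,n\in\Z$, subject to the relations
\begin{gather}
s_{r,0}=0,\qquad s_{r,-n}=s_{r,n}=s_{r+n,n},\label{rel}\\
s_{r+3,n}=s_{r,n}.\label{three}
\end{gather}
Thus each $n>0$ contributes three basis vectors $s_{r,n}$ if $3\mid n$, and one otherwise. Set
\begin{equation}\label{abbr}
\begin{aligned}
s_n&:=s_{0,n}, & m_n&:=\tfrac13(s_{-1,n}+s_{0,n}+s_{1,n}), & z_n&:=s_n-m_n,\\
c_n&:=a_{-n}-2a_0+a_n,\quad & u_n&:=c_n+2s_n, & v_n&:=c_n-s_n.
\end{aligned}
\end{equation}
For a sequence $(x_n)$ with $x_{-n}=x_n$, write
\[
x_{[i,j]}:=x_{i-j}+x_{i+j}-2x_i-2x_j .
\]
The commutative product of $\h$ is given by
\begin{enumerate}
\item[(H1)] $a_ia_j=\frac12(a_i+a_j)+s_{i,j-i}$;
\item[(H2)] $a_is_{r,n}=a_{i-n}-2a_i+a_{i+n}-s_{i,n}-s_{r,n}+s_{2i-r,n}$;
\item[(H3)] $s_{r,i}s_{t,j}=2s_{r,i}+2s_{t,j}-m_{i-j}-m_{i+j}$, if $3\nmid i$ or $3\nmid j$;
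\item[(H4)] $s_{r,i}s_{t,j}=-y_{[i,j]}$, where $y_n:=s_{r,n}+s_{t,n}-s_{-r-t,n}$, if $3\mid i$ and $3\mid j$.
\end{enumerate}
These rules are compatible with~(\ref{rel}) and~(\ref{three}), and they restate the table of~\cite{FM} (see also~\cite[Definition~3.1]{FMM}). They are invariant under $a_i\mapsto a_{g(i)}$, $s_{r,n}\mapsto s_{g(r),n}$ for each map $g(i)=\pm i+k$. Let $\tau_0$, $f$ and $\theta$ be the automorphisms given by $g(i)=-i$, $1-i$ and $i+1$.

Put $\ep_r:=0$ if $3\mid r$, and $\ep_r:=1$ otherwise. By~(\ref{abbr}) alone, $s_{1,n}+s_{-1,n}=2s_n-3z_n=2s_n+2z_n$. With~(\ref{three}), this gives
\begin{equation}\label{even}
s_{r,n}+s_{-r,n}=2s_n+2\ep_rz_n .
\end{equation}

\begin{lemma}\label{products}
Let $i,j\in\Z$ and $\zeta:=\ep_i(z_{i-j}+z_{i+j})$. Then
\begin{enumerate}
\item $a_0c_j=-2v_j$ and $c_ic_j=2s_{[i,j]}+2\zeta$;
\item $a_0s_j=v_j$, $\ a_0z_j=0$, $\ c_is_j=c_{[i,j]}$, and $c_iz_j=2\ep_iz_j$;
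\item $s_is_j=-s_{[i,j]}+\zeta$, $\ s_iz_j=2\ep_iz_j$, and $z_iz_j\in\{0,z_{[i,j]}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1), $a_0c_j=\frac12c_j+2s_j=-2v_j$. The coefficients of $c_i$ and of $c_j$ have sum zero, so the axes cancel in their product, leaving
\[
c_ic_j=(s_{i,i-j}+s_{-i,i-j})+(s_{i,i+j}+s_{-i,i+j})-4s_i-4s_j .
\]
Now~(\ref{even}) gives the first assertion. By (H2) and~(\ref{three}),
\[
a_ks_j=a_{k-j}-2a_k+a_{k+j}-s_j-(s_{k,j}-s_{-k,j}),\qquad a_kz_j=s_{-k,j}-s_j .
\]
For the second assertion, take $k=0$, and then add the instances $k=-i,0,i$ with coefficients $1,-2,1$.

Since $z_n=0$ for $3\nmid n$, the third assertion is immediate from (H3), unless $3$ divides both $i$ and $j$. In that case (H4), and its averages over $r$ and $t$, give $s_is_j=s_im_j=m_is_j=-s_{[i,j]}$ and $m_im_j=-m_{[i,j]}$. Hence $s_iz_j=0$ and $z_iz_j=z_{[i,j]}$.
\end{proof}

Let $\omega\colon\h\to\F$ be the linear map with $\omega(a_i)=1$ and $\omega(s_{r,n})=0$. By (H1)--(H4), it is an algebra homomorphism.

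\begin{theorem}[Franchi and Mainardis]\label{exists}
The algebra $\h$ is a primitive symmetric axial algebra of Monster type $(2,\frac12)$, generated by $a_0$ and $a_1$. Moreover, $\tau_{a_0}=\tau_0$ and $\lm_{a_i}=\omega$ for all $i$.
\end{theorem}

\begin{proof}
The subalgebra generated by $a_0$ and $a_1$ contains $s_1$. It then contains every $a_i$, because $a_is_1=a_{i-1}-2a_i+a_{i+1}-s_1$, and every $s_{r,n}$, by (H1).

By symmetry, it remains to consider $a_0$. The space negated by $\tau_0$ is spanned by the vectors $a_n-a_{-n}$ and $s_{1,n}-s_{-1,n}$, on which $\ad_{a_0}$ acts as $\frac12$, by (H1) and (H2). The space fixed by $\tau_0$ is spanned by $a_0$ and the vectors $u_n,z_n,v_n$, on which $\ad_{a_0}$ acts as $0,0,2$, respectively, by Lemma~\ref{products}. This proves (A1), (A2), $\tau_{a_0}=\tau_0$ and $\lm_{a_0}=\omega$. The same lemma gives
\begin{gather*}
u_iu_j=-u_{[i,j]}+\zeta,\qquad u_iv_j=v_{[i,j]},\qquad v_iv_j=-2u_{[i,j]}-2\zeta,\\
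u_iz_j=\ep_iz_j,\qquad v_iz_j=0,\qquad z_iz_j\in\{0,z_{[i,j]}\},
\end{gather*}
and (A3) follows.
\end{proof}

\section{Proofs of the main results}

Let $V$ be as in Theorem~\ref{main}. We use the abbreviations~(\ref{abbr}) in $V$, and take eigenspaces with respect to $a_0$. The vector $s_{0,n}=(\ad_{a_0}-\frac12)a_n-\frac12a_0$ lies in $V^+$, so it equals its image $s_{0,-n}$ under $\tau_0$. Applying powers of $\theta$ gives $s_{r,n}=s_{r,-n}=s_{r-n,n}$. Hence~(\ref{rel}) and (H1) hold in $V$, and $\tau_0$ and $\theta$ send $s_{r,n}$ to $s_{-r,n}$ and $s_{r+1,n}$. In particular, all the vectors in~(\ref{abbr}) lie in $V^+$.

By (A3), the linear map $\sg$ that fixes $\F a_0\oplus V_0$ pointwise and negates $V_2$ is an automorphism of the algebra $V^+$. Explicitly, $x^\sg=x-a_0x+\lm_{a_0}(x)a_0$. Since $a_0c_n=-2v_n$ by (H1), we have
\begin{equation}\label{sigmac}
c_n^\sg=-2(c_n+s_n)+2(\lm_n-1)a_0 .
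\end{equation}
If $\lm_n=1$, then $c_n\in V_0\oplus V_2$, so $v_n=2a_0c_n\in V_2$. As $s_n=c_n-v_n$, we obtain
\begin{equation}\label{sigmas}
a_0s_n=v_n,\qquad u_n\in V_0,\qquad s_n^\sg=2s_n-c_n\qquad\text{whenever }\lm_n=1 .
\end{equation}

\begin{lemma}\label{induction}
In $V$ we have $\lm_n=1$ for all $n$, and the relations~{\rm(\ref{three})} and {\rm(H2)} hold.
\end{lemma}

\begin{proof}
Say that $n\geq0$ is \emph{good} if
\[
\lm_n=1,\qquad m_n^\theta=m_n,\qquad z_n\in V_0 .
\]
Let $n$ be good. The second condition says that $s_{2,n}=s_{-1,n}$, so~(\ref{three}) and~(\ref{even}) hold for this $n$. The components of $s_{r,n}$ in $V^+$ and $V_{1/2}$ are therefore $s_n+\ep_rz_n$ and $\frac12(s_{r,n}-s_{-r,n})$. By~(\ref{sigmas}),
\[
a_0s_{r,n}=v_n+\tfrac14(s_{r,n}-s_{-r,n})=c_n-s_{0,n}-s_{r,n}+s_{-r,n}.
\]
Applying powers of $\theta$, we get (H2) for this $n$. So it suffices to show that every $n\geq 0$ is good.

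Clearly $0$ is good, and so is $1$, since $m_1=s_1$ is fixed by $\theta$, by~(\ref{rel}). Suppose that $0,\dots,n$ are good, where $n\geq1$, and put
\[
C:=c_{[1,n]},\qquad S:=s_{[1,n]},\qquad \zeta:=z_{n-1}+z_{n+1},\qquad \delta:=\lm_{n+1}-1 .
\]
For $i=1$, the proof of Lemma~\ref{products}.(1) uses only~(\ref{rel}) and (H1). The proof of Lemma~\ref{products}.(2) is valid in $V$ whenever $j$ is good. Thus
\begin{equation}\label{known}
c_1c_n=2S+2\zeta,\qquad c_1s_n=s_1c_n=C,\qquad c_1z_n=2z_n .
\end{equation}
Apply $\sg$ to the equations $s_1c_n=C$ and $c_1z_n=2z_n$, and divide by $-2$. By~(\ref{sigmac}) and~(\ref{sigmas}), the result is
\[
(2s_1-c_1)(c_n+s_n)=C+S-\delta a_0,\qquad (c_1+s_1)z_n=-z_n .
\]
Expanding by means of~(\ref{known}), we find
\begin{equation}\label{s1sn}
s_1s_n=-S+\zeta+2\delta a_0,\qquad s_1z_n=2z_n .
\end{equation}
The difference of these two equations is
\[
m_1m_n=2m_1+2m_n-m_{n-1}-(m_{n+1}-2\delta a_0).
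\]
Hence $\theta$ fixes $m_{n+1}-2\delta a_0$. By~(\ref{rel}), $\theta^{n+1}$ fixes $m_{n+1}$, so $\delta(a_{n+1}-a_0)=0$. Applying $\lm_{a_0}$ gives $\delta^2=0$. Therefore $\lm_{n+1}=1$ and $m_{n+1}^\theta=m_{n+1}$.

Finally, (\ref{known}) and~(\ref{s1sn}) now give $\zeta=u_1u_n+u_{[1,n]}$, which lies in $V_0$ by~(\ref{sigmas}) and (A3). So $z_{n+1}=\zeta-z_{n-1}\in V_0$, and $n+1$ is good.
\end{proof}

From now on, let $\chi(t)\in\{0,1,-1\}$ be congruent to $t$ modulo $3$.
\medskip

\noindent{\it Proof of Theorem~\ref{main}}.
We put hats on the elements of $\h$. By~(\ref{rel}) and Lemma~\ref{induction}, there is a linear map $\phi\colon\h\to V$ with $\phi(\hat a_i)=a_i$ and $\phi(\hat s_{r,n})=s_{r,n}$, and the symmetric bilinear map
\[
B(x,y):=\phi(x)\phi(y)-\phi(xy)
\]
vanishes whenever $x$ is in the span of the $\hat a_i$. In particular, $\phi$ sends each eigenspace of $\hat a_0$ into the corresponding eigenspace of $a_0$, and so it commutes with $\sg$. It also commutes with $\tau_0$ and $\theta$. For $y\in\h^+$, Equation~(\ref{sigmac}) now gives
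\[
0=B(\hat c_i,y^\sg)^\sg=B(\hat c_i^{\,\sg},y)=-2B(\hat s_{0,i},y).
\]

Fix $i,j$, and consider the $3\times3$ matrix with entries $M_{rt}:=B(\hat s_{r,i},\hat s_{t,j})$, where $r,t$ are taken modulo $3$. Choosing $y=\hat s_{0,j}$ and $y=\hat s_{1,j}+\hat s_{2,j}$, we get $M_{00}=0$ and $M_{01}+M_{02}=0$. Applying $\theta$, we see that the diagonal and all the row sums are zero. Interchanging $i$ and $j$ shows that the column sums are zero too. Hence
\[
M_{01}=-M_{02}=M_{12}=-M_{10}=M_{20}=-M_{21}.
\]
Denoting this vector by $b_{i,j}$, we have
\begin{equation}\label{defect}
B(\hat s_{r,i},\hat s_{t,j})=\chi(t-r)\,b_{i,j}.
\end{equation}
If $3\nmid i$ or $3\nmid j$, then the matrix has equal rows or equal columns, so $b_{i,j}=0$. Otherwise $\hat s_{0,i}\hat s_{1,j}=\hat s_{1,i}\hat s_{0,j}$ by (H4), and so $d_{i,j}=M_{01}-M_{10}=2b_{i,j}$. Thus $\phi$ is an algebra homomorphism if and only if all the $d_{3h,3k}$ vanish. Since a marked homomorphism $\h\to V$ must coincide with $\phi$, the theorem follows.
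\hfill$\square$
\medskip

\noindent{\it Proof of Corollary~\ref{cases}}.
We show that all the $b_{i,j}$ are zero. By~(\ref{defect}), both $\tau_0$ and $\tau_1$ negate $b_{i,j}$, which settles case~(1).

For the other cases, put $w_n:=s_{1,n}-s_{-1,n}$. In $\h$ we have $\hat w_i\hat z_j=\hat z_i\hat w_j$: if $3$ divides $i$ and $j$, this holds because (H4) is symmetric in $r$ and $t$, and otherwise both sides vanish. So~(\ref{defect}) yields
\begin{equation}\label{wedge}
w_iz_j-z_iw_j=-2b_{i,j}-2b_{i,j}=b_{i,j}.
\end{equation}
In particular, $b_{i,0}=0$ and $b_{i,-j}=b_{i,j}=-b_{j,i}$. Suppose that $\sum_kp_ka_k=0$, with $p_k\in\F$. Applying $\lm_{a_0}$ gives $\sum_kp_k=0$. Applying $\theta^{r+l}$ and multiplying by $a_r$ then gives $\sum_kp_ks_{r,k+l}=0$. By~(\ref{wedge}),
\begin{equation}\label{rec}
\sum_kp_kb_{i,k+l}=0\qquad\text{for all }i,l\in\Z .
\end{equation}
In case~(2), this says that $b_{i,j}=b_{i,j+n}$. As $3$ does not divide both $j$ and $j+n$, we get $b_{i,j}=0$.

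In case~(3), take a non-trivial relation among $a_0,\dots,a_{11}$, and choose $e\in\{0,1,2\}$ such that $p_e,p_{e+3},p_{e+6},p_{e+9}$ are not all zero. For $l=3h-e$, Equation~(\ref{rec}) becomes $\sum_{k=0}^3p_{e+3k}b_{i,3(h+k)}=0$. So the sequence $(b_{i,3h})_{h\in\Z}$ is zero as soon as three consecutive terms are. For $i=3$ we have $b_{3,-3}=b_{3,0}=b_{3,3}=0$, whence $b_{3,j}=0$ for all $j$. Then $b_{i,-3}=b_{i,0}=b_{i,3}=0$ for every $i$, and all the $b_{i,j}$ vanish.
\hfill$\square$
\medskip

\noindent{\it Proof of Theorem~\ref{counter}}.
This proof depends only on Section~\ref{H}, whose notation we resume. Since $3\mid12$, rules (H1)--(H4) show that the vectors $a_{i+12}-a_i$ and $s_{r,n+12}-s_{r,n}$ span an ideal of $\h$. The quotient $K$ has dimension $22$, with basis
\[
a_0,\dots,a_{11},\qquad s_1,\ s_2,\ s_4,\ s_5,\qquad s_{r,3},\ s_{r,6}\quad(r=0,1,2).
\]
It inherits $\tau_0$, $f$, $\omega$ and the conclusions of Theorem~\ref{exists}. Define a symmetric bilinear form $\gamma$ on $K$ by
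\[
\gamma(s_{r,3},s_{t,6})=\gamma(s_{t,6},s_{r,3}):=\chi(t-r),
\]
with value $0$ on all other pairs of basis vectors. Let $E_\mu:=K\oplus\F b$, with the commutative product given, for $x,y\in K$, by
\[
x*y:=xy+\gamma(x,y)b,\qquad x*b:=\tfrac12\omega(x)b,\qquad b*b:=\mu(a_0+\dots+a_{11}).
\]
Both $\tau_0$ and $f$ change the sign of $t-r$, hence of $\gamma$, and both preserve $\omega$ and $a_0+\dots+a_{11}$. They therefore extend to automorphisms of $E_\mu$ that negate $b$.

We have $a_0*x=a_0x$ for $x\in K$, and $a_0*b=\frac12b$. So $a_0$ has the same eigenspaces in $E_\mu$ as in $K$, except that $b$ is added to the $\frac12$-eigenspace. This proves (A1). It also proves (A2), since the Miyamoto involution is the extension of $\tau_0$. If $x,y\in K^+$, then
\[
\gamma(x,y)=\gamma(x^{\tau_0},y^{\tau_0})=-\gamma(x,y),
\]
so $x*y=xy$, and (A3) is inherited from $K$. Thus $a_0$ and $a_1=a_0^f$ are primitive axes of $E_\mu$.

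The products of the $a_i$ with elements of $K$ are unchanged. So the symbols $a_i$ and $s_{r,n}$ have in $E_\mu$ the meaning given in the Introduction, $D=12$, and $\lm_n=1$ for all $n$. For the same reason, as in Theorem~\ref{exists}, the subalgebra generated by $a_0$ and $a_1$ contains the subspace $K$. It then contains
\[
d_{3,6}=s_{0,3}*s_{1,6}-s_{1,3}*s_{0,6}=\bigl(\chi(1)-\chi(-1)\bigr)b=2b,
\]
and so it equals $E_\mu$. This proves the first assertion.

If an ideal of $\h$ contains $x$, then it contains the components of $x$ in the eigenspaces of $\ad_{a_0}$ and $\ad_{a_1}$, among them $\omega(x)a_0$ and $\omega(x)a_1$. So every proper ideal lies in $\ker\omega$, and every non-zero quotient of $\h$ has a non-zero algebra homomorphism to $\F$. Suppose that $E_\mu$ has such a homomorphism $\psi$. It sends one of the generating idempotents to $1$, and by symmetry we may assume that $\psi(a_0)=1$. Then $\psi$ vanishes on the $0$-, $2$- and $\frac12$-eigenspaces of $\ad_{a_0}$, so $\psi=\lm_{a_0}$. Hence
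\[
0=\psi(b)^2=\psi(b*b)=12\mu,
\]
which forces $\mu=0$.
\hfill$\square$
\medskip

Note that the marked universal property cannot be restored by enlarging $\h$. Indeed, marked homomorphisms preserve the scalar $\lm_{a_0}(d_{3,6}^2)$, whose value in $E_\mu$ is $48\mu=3\mu$. So no algebra $V$ as in Theorem~\ref{main} has marked homomorphisms onto both $E_0$ and $E_1$. Nor does it help to require a Frobenius form. On $E_0$ the map $\lm_{a_0}$ is an algebra homomorphism, so $(x,y)\mapsto\lm_{a_0}(x)\lm_{a_0}(y)$ is such a form, and yet $d_{3,6}\neq0$.

\end{document}
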